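\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\af{\mathfrak{a}}
\def\uf{\mathfrak{u}}
\def\lf{\mathfrak{l}}
\def\cf{\mathfrak{c}}
\def\HH{\mathcal{H}}
\def\w{\bar{w}}
\def\vf{\varphi}
\def\ve{\varepsilon}
\def\Ad{\operatorname{Ad}}
\def\Re{\operatorname{Re}}
\def\const{\mathrm{const}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\large Positive integral presentations for Whittaker wave functions\\ of real groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
Givental's integral for the Toda wave function runs over the Lusztig cone of a split group. We show that its analogue for a parabolic subgroup of a real simple group converges exactly when the group is $\Theta$-positive in the sense of Guichard and Wienhard. For all these groups the integral solves the non-abelian Toda chain, and its class one wave functions are Weyl invariant, orthogonal and complete. We also present the class one Jacquet integral as a Laplace integral over a positive domain, as Shimura did for tube domains.
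\end{abstract}
\begin{center}{\it Keywords}: Whittaker function, $\Theta$-positivity, Toda chain, Jacquet integral\end{center}

\section{Introduction}
{\bf 1}. This paper gives non-oscillatory integrals for Whittaker wave functions of real groups which need not be split. It also determines the parabolic subgroups for which an integral of Givental's type exists.

A.~Givental \cite{G} presented the wave function of the open Toda chain as an integral with positive integrand. Gerasimov, Kharchev, Lebedev and Oblezin \cite{GKLO,GLO} recognized it as a pairing of two Whittaker vectors over the positive cone of Lusztig \cite{L}. All split groups were treated by Rietsch \cite{R}, Chhaibi \cite{Ch} and Lam \cite{La}. Kharchev and Khoroshkin \cite{KK} computed for the classical series the Berenstein--Zelevinsky (BZ) transform \cite{BZ}, which relates the two vectors, and derived Mellin--Barnes integrals. These works concern a Borel subgroup of a split group.

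For a general parabolic subgroup $P=LU$ the Toda chain becomes a non-abelian chain on $L$. Whittaker functions become Jacquet integrals along $U$, the archimedean factors of Fourier coefficients of automorphic forms. Here much less is known. For abelian $U$ there are the matrix Bessel function of Herz \cite{Hz}, its probabilistic theory \cite{Bo,RV}, Shimura's formula for degenerate principal series \cite{Sh}, and rank two formulas \cite{Ni,I}. O'Connell \cite{OC} found integrals of another kind for a matrix chain of type $A$.

We show that the natural range of the positive cone method is the class of $\Theta$-positive groups, introduced by Guichard and Wienhard \cite{GW} for higher Teichm\"uller theory. We use their structure theorems, the variety and potential of Berenstein and Kazhdan \cite{BK} in parabolic form, and the degeneration of Heckman--Opdam functions due to Shimeno and Oshima \cite{Sn,OS}. The main new tools are Lusztig coordinates on the \emph{minimal} unipotent radical in which only some variables are positive, and the domain \rf{Omega} of elements exceeding their own twist. The proofs are uniform in the group and need no explicit formula for the BZ transform.
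\bigskip

{\bf 2}. Let $G$ be a connected real simple Lie group contained in its simply connected complexification. Let $\theta$ be a Cartan involution, $K=G^\theta$, and $\af$ a Cartan subspace of dimension $r$. We write $\Sigma\supset\Sigma^+\supset\Pi$ for the restricted, positive and simple roots, $m_\alpha$ for the multiplicities, $W$ for the Weyl group and $\af^+$ for the open chamber. We identify $\af^*$ with $\af$ by an invariant form $(\,,\,)$ and put $\lambda_\alpha=(\lambda,\alpha^\vee)$.

For nonempty $\Theta\subset\Pi$ let $P=LU$ and $P^-=LU^-$ be the opposite parabolic subgroups whose Levi factor has simple roots $\Pi\setminus\Theta$. Write $\rho=\rho_L+\rho_U$, so that $l^{2\rho_U}=|\det\Ad(l)|_\uf|$. Assume that $P$ is conjugate to $P^-$, and take $\w$ normalizing $L$ with $\w U\w^{-1}=U^-$. On $U^{\rm gen}=U\cap P^-\w P^-$ the Gauss decomposition
\begin{equation}\label{BZ}
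u\w=v(u)\,T(u)\,\tau(u)^{-1},\qquad v(u)\in U^-,\quad T(u)\in L,\quad \tau(u)\in U,
\end{equation}
defines the twist $T$ and the BZ transform $\tau$.
\smallskip

{\bf Theorem \ref{t1}.} {\em There exist a connected component $\mathcal C$ of $U^{\rm gen}$ and homomorphisms $\chi_1,\chi_2:U\to\R$ with
\begin{equation}\label{conv}
\int_{\mathcal C}\exp\big(-\chi_1(u)-\chi_2(\tau(u))\big)\,du<\infty
\end{equation}
if and only if $G$ is $\Theta$-positive.}
\smallskip

By \cite{GW} this means that either $G$ is split and $\Theta=\Pi$, or $\Theta$ is the set of long simple roots and $\g$ is Hermitian of tube type, $\mathfrak{so}(p,q)$ with $3\le p<q$, or one of $F_{4(4)}$, $E_{6(2)}$, $E_{7(-5)}$, $E_{8(-24)}$. The remaining theorems concern these groups.

Let $U_*$ be the positive cone, and choose $\chi:U\to\R$ and $\w$ as in Section \ref{cone}. Let $L^\circ$ be the identity component of $L$ and $C=K\cap L^\circ$. For a function $\vf$ on $L^\circ$ put
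\begin{equation}\label{Psi}
\Psi_\vf(l)=\int_{U_*}\vf\big(T(u)l\big)\exp\big(-\chi(u)-\chi(l^{-1}\tau(u)l)\big)\,T(u)^{-\rho_U}du .
\end{equation}

{\bf Theorem \ref{t2}.} {\em Let $\vf$ be a smooth eigenfunction of the center $Z(\lf)$ of the enveloping algebra, of moderate growth together with its left-invariant derivatives. Then \rf{Psi} converges absolutely and is a joint eigenfunction of the non-abelian Toda Hamiltonians \rf{Toda}.}
\smallskip

In particular $\vf$ can be any smooth matrix element of an irreducible admissible representation. For the zonal spherical function $\vf_\lambda$ of $L^\circ$ we write $\Psi_\lambda$. Put $\Sigma_\Theta=\Sigma^+\cap W\Theta$ and
\begin{equation}\label{c}
c(\lambda)=\prod_{\beta\in\Sigma_\Theta}\Gamma(\lambda_\beta)\prod_{\alpha\in\Sigma^+\setminus\Sigma_\Theta}r_\alpha(\lambda),\qquad
r_\alpha(\lambda)=\frac{\Gamma(\lambda_\alpha/2)}{\Gamma((\lambda_\alpha+m_\alpha)/2)} .
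\end{equation}
Let $c_L$ be Harish-Chandra's $c$-function of $L^\circ$.
\smallskip

{\bf Theorem \ref{t3}.} {\em For a suitable normalization of $du$ and $\Re\lambda\in\af^+$,}
\begin{equation}\label{gamma}
\gamma(\lambda):=\int_{U_*}\vf_\lambda(T(u))\,e^{-\chi(u)}\,T(u)^{-\rho_U}du=\frac{c(\lambda)}{c_L(\lambda)} .
\end{equation}

We keep this normalization. Define $h\in\af$ by $\alpha(h)=2$ on $\Theta$ and $\alpha(h)=0$ on $\Pi\setminus\Theta$. Put $\ve=\exp(\pi ih/4)$ and $\sigma(g)=\ve^{-2}\theta(g)\ve^2$. For $u\in U^{\rm gen}$ define $\zeta(u)\in U$ by $\w^{-1}\sigma(u)\in P^-\zeta(u)$, and set
\begin{equation}\label{Omega}
\Omega=\{u\in U_*\ :\ u\,\zeta(u)^{-1}\in U_*\}.
\end{equation}
Let $a(g)\in\exp\af$ be the Cartan part of the minimal Gauss decomposition of $g$. For $\iota=\theta$ or $\sigma$ put
$$v^\iota_\lambda(g)=\int_C a\big(kg\,\iota(kg)^{-1}\big)^{(\lambda-\rho)/2}dk .$$
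Thus $v^\theta_\lambda$ is the spherical vector of the principal series, averaged over $C$. Its Jacquet integral is
$$J_\lambda(l)=l^{-\rho_U}\int_U v^\theta_{-\lambda}(l^{-1}u)\,e^{i\chi(l^{-1}ul)}du .$$

{\bf Theorem \ref{t4}.} {\em Let $\Re\lambda-\rho\in\af^+$ and $\lambda^*=-w_0\lambda$. With a positive constant independent of $\lambda$ and $l\in L^\circ$,}
\begin{equation}\label{Shim}
J_\lambda(l)=\frac{\const\cdot l^{-\rho_U}}{\prod_{\beta\in\Sigma_\Theta}2^{\lambda_\beta}\,\Gamma\big(\frac{\lambda_\beta+1}{2}\big)^2}\int_\Omega v^\sigma_{\lambda^*}(l^{-1}u)\,e^{-\chi(l^{-1}ul)}du .
\end{equation}

For $\mathrm{Sp}(2n,\R)$ the cone $U_*$ consists of matrices $x>0$, and $T(x)=x$, $\tau(x)=\zeta(x)=x^{-1}$, $\Omega=\{x>1\}$. When the function on $L^\circ$ is a power of the determinant, the integrals in \rf{Psi} and \rf{Shim} are those of Herz and Shimura. I do not know of \rf{Shim} in the literature even for $\mathrm{SL}(3,\R)$; see Appendix B.

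Let $\Sigma_L$ and $W_L$ be the roots and the Weyl group of $L$, and $\af_L^+\supset\af^+$ its open chamber. Put $\delta=\prod_{\alpha\in\Sigma_L^+}(2\sinh\alpha)^{m_\alpha}$ and $\psi_\lambda(y)=\delta(y)^{1/2}\Psi_\lambda(e^y)$. Then $\HH\psi_\lambda=-(\lambda,\lambda)\psi_\lambda$ for
\begin{equation}\label{H}
\HH=-\Delta+\sum_{\alpha\in\Sigma_L^+}\frac{m_\alpha(m_\alpha-2)(\alpha,\alpha)}{4\sinh^2\alpha(y)}+\sum_{\beta\in W_L\Theta}(\beta,\beta)\,e^{-\beta(y)} .
\end{equation}

{\bf Theorem \ref{t5}.} {\em The function $\Psi_\lambda$ is entire in $\lambda$ and invariant under the whole group $W$. The map $F\mapsto\int_{\af_L^+}F(y)\psi_{-i\lambda}(y)\,dy$ extends to a unitary isomorphism}
\begin{equation}\label{Pl}
L^2(\af_L^+,dy)\ \longrightarrow\ L^2\big(\af^+,\ (2\pi)^{-r}|c(i\lambda)|^{-2}d\lambda\big).
\end{equation}

For example, the four exceptional groups solve, for $m=1,2,4,8$, the model
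$$\HH=-\sum_{j=0}^3\partial_j^2+\sum_{1\le j<k\le3}\frac{m(m-2)}{8\sinh^2\frac{y_j-y_k}{2}}+\sum_{j=1}^3e^{-y_j}+e^{(y_1+y_2+y_3-y_0)/2}.$$
For $\Theta=\Pi$ Theorems \ref{t2}, \ref{t3} and \ref{t5} are known. Completeness is claimed here only for $C$-bi-invariant functions.

\section{Generalities}
\subsection{Spherical functions}
Let $A=\exp\af$, let $M$ be its centralizer in $K$, and let $N=N_LU$ and $N^-$ be the minimal unipotent radicals. Fix a lift $\dot w_0\in K$ of the longest element $w_0\in W$. Define $a(g),b(g)\in A$ by
$$g\in N^-Ma(g)N,\qquad g\in N^-b(g)K,\qquad\text{so that}\quad b(g)^2=a(g\theta(g)^{-1}).$$
Choose spherical finite-dimensional representations whose highest weights $\varpi_1,\dots,\varpi_r$ are multiples of the fundamental weights. Let $\xi_i$ be unit highest vectors and $D_i(g)=\langle g\xi_i,\xi_i\rangle$. Then $N^-MAN=\{\prod D_i\ne0\}$ and
\begin{equation}\label{minors}
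a(g)^{\sum s_i\varpi_i}=\prod|D_i(g)|^{s_i}.
\end{equation}

Let $\Delta_Y$ be the Laplacian of $Y=L^\circ/C$. The function $\vf_\lambda(l)=\int_Cb(kl)^{\lambda-\rho_L}dk$ satisfies $\vf_\lambda(l^{-1})=\vf_{-\lambda}(l)$ and
$$\int_C\vf_\lambda(l_1kl_2)dk=\vf_\lambda(l_1)\vf_\lambda(l_2),\qquad \Delta_Y\vf_\lambda=E_\lambda\vf_\lambda,\quad E_\lambda=(\lambda,\lambda)-(\rho_L,\rho_L).$$
We use the following standard facts \cite[Ch.~IV]{He}. For real $\lambda$ and $y$ in the closure of $\af_L^+$,
\begin{equation}\label{bounds}
\const\cdot e^{(\lambda-\rho_L,y)}\le\vf_\lambda(e^y)\le\const\cdot(1+|y|)^{n}e^{(\lambda-\rho_L,y)} .
\end{equation}
The lower bound is locally uniform in $\lambda$. The upper bound holds for dominant $\lambda$ and some $n$.

Write $y\to+\infty$ if $\alpha(y)\to+\infty$ for all $\alpha\in\Pi$. For $\lambda\in\af^+$ one then has $\vf_\lambda(e^y)\sim c_L(\lambda)e^{(\lambda-\rho_L,y)}$. For reduced $\Sigma$ the Gindikin--Karpelevich formula gives
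\begin{equation}\label{GK}
\begin{split}
c_L(\lambda)&=\int_Ca(k)^{\lambda-\rho_L}dk=\const\prod_{\alpha\in\Sigma_L^+}r_\alpha(\lambda),\\
c_U(\lambda)&:=\int_Ub(u)^{-\lambda-\rho}du=\const\prod_{\alpha\in\Sigma^+\setminus\Sigma_L}r_\alpha(\lambda).
\end{split}
\end{equation}

\subsection{The positive cone and the BZ transform}\label{cone}
We have $\uf=[\uf,\uf]\oplus\bigoplus_{\alpha\in\Theta}\uf_\alpha$, where $\uf_\alpha\supset\g_\alpha$ is an irreducible $\lf$-module. The group is called \emph{$\Theta$-positive} if each $\uf_\alpha$ contains a nonzero closed convex $L^\circ$-invariant cone $\cf_\alpha$ without lines. Normalize lengths in each root space $\g_\beta$ by $[X,-\theta X]=|X|^2\beta^\vee$. The following facts on $\Theta$-positive groups are taken from \cite{GW}; see \cite{FK} for Jordan algebras.
\begin{itemize}
\item[(P1)] $\Sigma$ is reduced, $W\Theta\cap\Pi=\Theta$, and $m_\beta=1$ on $W\Theta$. Each $\uf_\alpha$ is an abelian subalgebra and carries the structure of a simple Euclidean Jordan algebra with cone of squares $\cf_\alpha$. Its roots in $W\Theta$ form the orbit $W_L\alpha$. The unit vectors $e_\beta\in\g_\beta\cap\cf_\alpha$, $\beta\in W_L\alpha$, form a Jordan frame, and their sum $E_\alpha$ is fixed by $C$.
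\item[(P2)] The $E_\alpha$ and $F_\alpha=-\theta E_\alpha$ are Chevalley generators of a split simple subalgebra $\g_\Theta$. Its Weyl group embeds in $W$, the generator $\sigma_\alpha$ having the roots of $\uf_\alpha$ as its inversion set. If $\sigma_{\gamma_1}\cdots\sigma_{\gamma_p}$ is a reduced word of its longest element and $w_L$ is longest in $W_L$, then $w_0=\sigma_{\gamma_1}\cdots\sigma_{\gamma_p}w_L$ and the lengths add up.
\item[(P3)] The map $(v_j)\mapsto\exp v_1\cdots\exp v_p$ is a diffeomorphism from the product of the interiors of the $\cf_{\gamma_j}$ onto a connected component $U_*$ of $U^{\rm gen}$. This set is normalized by $L^\circ$, and $U_*\overline{U_*}\subset U_*$.
\end{itemize}
Put $e_\chi=\frac12\sum_{\alpha\in\Theta}(\alpha,\alpha)E_\alpha$, $f_\chi=-\theta e_\chi$ and $\chi(\exp X)=(f_\chi,X)$. The character $\chi$ is $C$-invariant. On each $\uf_\alpha$ it is the Jordan trace, so $\chi(\exp te_\beta)=t$.

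Take the principal triple $(e,h,f)$ of $\g_\Theta$ in which $e$ is a positive combination of the $E_\alpha$ and $f=-\theta e$. Then $\exp e$ is totally positive in the split group \cite{L}, hence lies in $U_*$. Set
$$\w=\exp(-e)\exp(f)\exp(-e).$$
This element lies in $K$ and commutes with $C$. As in any split algebra, $\Ad(\w^{-1})$ sends each $F_\alpha$ to some $-E_{\alpha'}$, and here $\alpha,\alpha'$ have equal length. Thus $\Ad(\w^{-1})f_\chi=-e_\chi$.

Let $\|g\|$ be the larger of the norms of $\Ad g$ and $\Ad g^{-1}$.
\begin{lemma}\label{l1}
We have $\tau(U_*)\subset U_*$ and $T(U_*)\subset L^\circ$. For some $n$ and all $u\in\overline{U_*}$, we have $\chi(u)\ge0$ and $\|u\|\le\const\,(1+\chi(u))^n$.
\end{lemma}
{\bf Proof}. By \rf{BZ}, $\tau(u)\in U^-\w^{-1}P^-$, so $\tau$ maps $U^{\rm gen}$ continuously to itself. The identity $\exp(e)\w\exp(e)=\exp f$ gives $\tau(\exp e)=\exp e$ and $T(\exp e)=1$. The inclusions follow because $U_*$ is a connected component. In the coordinates (P3), $\chi(u)=\sum\operatorname{tr}v_j\ge\const\sum|v_j|$, and $u$ is a polynomial in the $v_j$. \qed

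\subsection{Lusztig coordinates}
Refine the factorization of $w_0$ in (P2) to a reduced word $s_{\alpha_1}\cdots s_{\alpha_d}$, and put $\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$. Consider the products
\begin{equation}\label{Lus}
n=\exp X_1\cdots\exp X_d,\qquad X_j\in\g_{\alpha_j}\setminus\{0\}.
\end{equation}
\begin{lemma}\label{l2}
The map \rf{Lus} is injective and its image has full measure in $N$. Moreover $n\dot w_0\in N^-MAN$ and
$$a(n\dot w_0)^{\lambda-\rho}\,dn=\const\prod_j|X_j|^{\lambda_{\beta_j}-m_{\beta_j}}\,dX_j .$$
\end{lemma}
The proof is given in Appendix A. For $\alpha_j\in\Theta$ write $X_j=t_je_{\alpha_j}$.
\begin{proposition}\label{p1}
The element \rf{Lus} lies in $N_LU_*=U_*N_L$ if and only if $t_j>0$ for all $j$ with $\alpha_j\in\Theta$.
\end{proposition}
{\bf Proof}. Move the factors with $\alpha_j\notin\Theta$ to the right. We get $n=un_L$ with $n_L\in N_L$ and
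$$u=\exp v_1\cdots\exp v_p,\qquad v_i=\sum_jt_j\Ad(n_j)e_{\gamma_i},\quad n_j\in N_L .$$
The sum runs over the occurrences of the letter $\gamma_i$ in the block $\sigma_{\gamma_i}$. Their number is $|W_L\gamma_i|$, the rank of the Jordan algebra $\uf_{\gamma_i}$. Each $\Ad(n_j)e_{\gamma_i}$ is a rank one element of the cone. By Lemma \ref{l2}, $u\in U^{\rm gen}$.

If all $t_j>0$, then $u\in\overline{U_*}\cap U^{\rm gen}=U_*$.

Conversely, let $u\in U_*$. Since the lengths in (P2) add up, the Bott--Samelson map of the word $\sigma_{\gamma_1}\cdots\sigma_{\gamma_p}$ is bijective over the open cell of $G/P^-$. So $u$ determines the cosets $\exp v_1\cdots\exp v_i\,P^-$, and hence the $v_i$, because $U\cap P^-=\{1\}$. By (P3) each $v_i$ is interior to its cone. It remains interior if we delete the terms with $t_j<0$. An interior element has full rank, so it is not a sum of fewer rank one elements than the rank of the algebra. Hence no term is deleted. \qed

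\subsection{Using the maximum principle}
Eigenfunctions will be identified by their leading asymptotics. The next lemma is an analytic counterpart of the characterization of Whittaker functions by Baudoin and O'Connell \cite{BO}.
\begin{lemma}\label{max}
Let $\lambda\in\af^+$. Let $F$ be a real continuous $C$-invariant function on $Y$ which on $\{F>0\}$ is of class $C^2$ and satisfies $(\Delta_Y-E_\lambda)F\ge0$. Assume that
\begin{itemize}
\item[\rm(i)] $\limsup F(e^y)/\vf_\lambda(e^y)\le0$ as $y\to+\infty$;
\item[\rm(ii)] $F(e^y)\le\const\,(1+|y|)^ne^{q(y)-(\rho_L,y)}$ on $\af_L^+$, where $q$ is continuous, homogeneous of degree one, and $q(y)<|\lambda||y|$ off the ray through $\lambda$.
\end{itemize}
Then $F\le0$.
\end{lemma}
{\bf Proof}. The positive function $\Xi=\vf_\lambda+\int_{|\mu|=|\lambda|}\vf_\mu\,d\mu$ satisfies $\Delta_Y\Xi=E_\lambda\Xi$. By \rf{bounds}, for every $\eta>0$ it is at least $\const\cdot e^{(|\lambda|-\eta)|y|-(\rho_L,y)}$. Use (i) in a narrow cone around $\lambda$ and (ii) outside it. This gives $\limsup F/\Xi\le0$ at infinity of $Y$.

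If $F$ were positive somewhere, $F/\Xi$ would attain a positive maximum. On $\{F>0\}$ this ratio is a subsolution of $\Delta_Y+2\nabla\log\Xi\cdot\nabla$. By the strong maximum principle it would be a positive constant on $Y$, a contradiction. \qed

We mostly apply the lemma to both $F$ and $-F$, where $(\Delta_Y-V)F=E_\lambda F$ with $V\ge0$, and conclude that $F=0$.

\section{The Givental integral}
\subsection{Convergence}
\begin{theorem}\label{t1}
Condition \rf{conv} can be satisfied if and only if $G$ is $\Theta$-positive.
\end{theorem}
{\bf Proof}. Assume \rf{conv} and fix $\alpha\in\Theta$. Let $u_\alpha$ be the component of $\log u$ in $\uf_\alpha$, and regard $\chi_1$ also as a linear form on $\uf$. Take $z_t\in A$ with $z_t^\alpha=t$ and $z_t^{\alpha'}=1$ for the other simple roots. Conjugation by $z_t$ preserves $\mathcal C$ and adds $(t-1)\chi_1(u_\alpha)$ to $\chi_1(u)$. It conjugates $\tau(u)$ by $\w^{-1}z_t\w$, which does not expand $\uf$ for $t\ge1$.

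Suppose $\chi_1(u_\alpha)\le0$ on a compact ball $B\subset\mathcal C$. Then the integrand is bounded below on $z_tBz_t^{-1}$ uniformly in $t\ge1$. The volume of this set tends to infinity, contrary to \rf{conv}. Hence $\chi_1(u_\alpha)>0$ on a dense subset of $\mathcal C$.

The group $L^\circ$ normalizes $\mathcal C$. So the $u_\alpha$ with $u\in\mathcal C$ generate a nonzero closed convex invariant cone contained in a half-space. Its largest linear subspace is a proper submodule of $\uf_\alpha$, hence zero. Thus $G$ is $\Theta$-positive.

Conversely, let $G$ be $\Theta$-positive. For $u\in U_*$ and $l\in L^\circ$ put
\begin{equation}\label{x}
x=u\,\w\,l\,u'=v(u)T(u)l\in P^-,\qquad u'=l^{-1}\tau(u)l\in U_* ,
\end{equation}
and $\mathcal W=\chi(u)+\chi(u')$. Keep $l$ in a compact set. By Lemma \ref{l1} the norms of $u$, $u'$, and therefore of $x$, are bounded by a polynomial in $\mathcal W$. The same then holds for the Levi part $T(u)l$ of $x$. So for any $\vf$ of moderate growth the integrand of \rf{Psi} is at most
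\begin{equation}\label{dom}
\const\,(1+\mathcal W)^ne^{-\mathcal W}\le\const\cdot e^{-\chi(u)/2}.
\end{equation}
This is integrable over $U_*$ by Lemma \ref{l1}. The case $\vf(l)=l^{\rho_U}$ gives \rf{conv}. \qed

\subsection{Toda Hamiltonians}
Extend a function $\Psi$ on $L^\circ$ to the open set $\mathcal O=U\w L^\circ U$ of $G$, and define commuting operators $H_z$, $z\in Z(\g)$, by
\begin{equation}\label{Toda}
\widetilde\Psi(u\w lu')=e^{\chi(u)+\chi(u')}\,l^{-\rho_U}\Psi(l),\qquad z\widetilde\Psi=\widetilde{H_z\Psi}.
\end{equation}
The Casimir element is $\mathrm{Cas}_\lf+2\rho_U+2\sum Y_jX_j$, where $X_j\in\uf$ and $Y_j\in\uf^-$ are dual bases. Since $\Ad(\w^{-1})f_\chi=-e_\chi$, it gives the operator
$$\mathrm{Cas}_\lf-(\rho_U,\rho_U)-V(l),\qquad V(l)=2\big(e_\chi,\Ad(l)f_\chi\big).$$
The potential is $C$-bi-invariant, and $V(e^y)=\sum_{\beta\in W_L\Theta}(\beta,\beta)e^{-\beta(y)}$ by (P1). Let $\pi:Z(\g)\to Z(\lf)$ be the Harish-Chandra homomorphism.

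\begin{theorem}\label{t2}
Let $\vf$ be a smooth $Z(\lf)$-eigenfunction on $L^\circ$, of moderate growth together with its left-invariant derivatives. Then \rf{Psi} converges absolutely, $\Psi_\vf$ is smooth, and $H_z\Psi_\vf=\Psi_{\pi(z)\vf}$ for all $z\in Z(\g)$.
\end{theorem}
\noindent{\bf Remark}. In particular $\Psi_\lambda$ is entire in $\lambda$, by \rf{dom}. It is $C$-bi-invariant because $T$ and $\tau$ commute with conjugation by $C$. It satisfies $(\Delta_Y-V)\Psi_\lambda=E_\lambda\Psi_\lambda$, and the radial form of this equation is \rf{H}.
\medskip

{\bf Proof}. Convergence is \rf{dom}. The derivatives of $\chi(u')$ in $l$ are $O(\mathcal W)$, so we may differentiate under the integral.

Formula \rf{x} identifies $P^-\cap\mathcal O$ with $U^{\rm gen}\times L^\circ$. Let $\mathcal X$ be the part corresponding to $U_*\times L^\circ$. It is open and \emph{closed} in $P^-\cap\mathcal O$, which is why no boundary terms occur. Define a distribution on $\mathcal O$ by
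$$\Lambda_\vf(F)=\int_{vm\in\mathcal X}F(vm)\,\vf(m)\,m^{\rho_U}\,dv\,dm,\qquad v\in U^-,\ m\in L^\circ .$$
A test function $F\in C_c^\infty(\mathcal O)$ can be replaced by one which equals $F$ near $\mathcal X$ and vanishes near the rest of $P^-$. The constant term $F\mapsto m^{\rho_U}\int_{U^-}F(vm)dv$ intertwines $z$ with $\pi(z)$, and $\pi$ commutes with transposition. Therefore
\begin{equation}\label{dist}
\Lambda_\vf(z^tF)=\Lambda_{\pi(z)\vf}(F).
\end{equation}

Now put $F^\natural(g)=\int_{U\times U}F(u_1gu_2)e^{\chi(u_1)+\chi(u_2)}du_1du_2$. Then
$$F^\natural(u\w lu')=e^{-\chi(u)-\chi(u')}F^\natural(\w l),$$
and this function has compact support in $l$. In the coordinates $(u,l,u')$ the coefficients of $z^t$ are polynomial in $u,u'$. Multiply $F^\natural$ by expanding cutoffs in $\log u$ and $\log u'$. By \rf{dom} and dominated convergence, \rf{dist} holds also for $F^\natural$.

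The Haar measure on $\mathcal O$ is $l^{2\rho_U}du\,dl\,du'$. The map $u\mapsto v(u)$ is the transition between two open cells of $G/P$, so $dv=T(u)^{-2\rho_U}du$. Substituting $m=T(u)l$ we get
$$\Lambda_\vf(F^\natural)=\int_{L^\circ}\Psi_\vf(l)\,l^{\rho_U}F^\natural(\w l)\,dl=\int_{\mathcal O}\widetilde\Psi_\vf\,F\,dg .$$
Since $(z^tF)^\natural=z^tF^\natural$, relation \rf{dist} says that $z\widetilde\Psi_\vf=\widetilde\Psi_{\pi(z)\vf}$. \qed

\section{Mellin transform of the Whittaker vector}
\begin{theorem}\label{t3}
For a suitable normalization of $du$, formula \rf{gamma} holds for $\Re\lambda\in\af^+$. Equivalently,
\begin{equation}\label{I}
I(\lambda):=\int_{U_*}\int_Ca(ku\dot w_0)^{\lambda-\rho}e^{-\chi(u)}dk\,du=c(\lambda).
\end{equation}
\end{theorem}
{\bf Proof}. It suffices to treat real $\lambda$, for which all integrands are positive.

The function $H(l)=\int_Ca(kl)^{\lambda-\rho_L}dk$ equals $c_L(\lambda)a^{\lambda-\rho_L}$ on $CaN_L$. Hence $\int_CH(lk)dk=c_L(\lambda)\vf_\lambda(l)$. Since $K\cap L=CM$, averaging over conjugation of $u$ by $C$ gives, for every $k_0\in K\cap L$,
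\begin{equation}\label{avg}
\int_{U_*}\int_Ca(kT(u)k_0)^{\lambda-\rho}e^{-\chi(u)}dk\,du=c_L(\lambda)\gamma(\lambda).
\end{equation}
For $k_0=\w^{-1}\dot w_0$ the left side is $I(\lambda)$. So the two statements are equivalent.

Define a function on $U^-L^\circ U$ by
$$F_\mu(n^-aku)=a^{-\mu-\rho}e^{-\chi(u)},\qquad n^-\in N^-,\ a\in A,\ k\in C,\ u\in U .$$
Parametrize $(M\cap C)\backslash C$ by the Iwasawa components of $n_L\in N_L$, so that $dk=\const\cdot b(n_L)^{-2\rho}dn_L$. Then Lemma \ref{l2} and Proposition \ref{p1} give
\begin{align*}
I(\lambda)&=\const\int_{N_LU_*}F_\lambda(n)\,a(n\dot w_0)^{\lambda-\rho}dn\\
&=\const\int F_\lambda(\exp X_1\cdots\exp X_d)\prod_j|X_j|^{\lambda_{\beta_j}-m_{\beta_j}}dX_j .
\end{align*}
Here $X_j$ runs over the ray $\R_{>0}e_{\alpha_j}$ if $\alpha_j\in\Theta$, and over $\g_{\alpha_j}$ otherwise.

Let $g\in N$ and $\mu_\alpha>0$. Write $g=n_L^-aku$ with $n_L^-\in N^-\cap L$. If $\alpha\in\Theta$, then $\exp te_\alpha$ conjugates $n_L^-$ into $N^-$. Hence $F_\mu(\exp(te_\alpha)g)=\exp(-ta^{-\alpha})F_\mu(g)$, and
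$$\int_0^\infty F_\mu(\exp(te_\alpha)g)\,t^{\mu_\alpha-1}dt=\Gamma(\mu_\alpha)\,F_{s_\alpha\mu}(g).$$
If $\alpha\in\Pi\setminus\Theta$, then
$$\int_{\g_\alpha}F_\mu(\exp(X)g)\,|X|^{\mu_\alpha-m_\alpha}dX=\const\cdot r_\alpha(\mu)\,F_{s_\alpha\mu}(g).$$
Indeed, the factor $e^{-\chi(u)}$ is unaffected. By \rf{sl2} the remaining integral is the rank one intertwining operator of $L$ applied to the spherical vector. Its value at the identity is the beta integral $\int(1+|X|^2)^{-(\mu_\alpha+m_\alpha)/2}|X|^{\mu_\alpha-m_\alpha}dX$.

Integrate over $X_1,X_2,\dots,X_d$ in this order. At step $j$ we have $\mu=s_{\alpha_{j-1}}\cdots s_{\alpha_1}\lambda$, so $\mu_{\alpha_j}=\lambda_{\beta_j}$. Also $\alpha_j\in\Theta$ exactly when $\beta_j\in\Sigma_\Theta$. The result is $\const\cdot c(\lambda)$. \qed

\begin{corollary}\label{asym}
For $\lambda\in\af^+$ we have $0<\Psi_\lambda\le\gamma(\lambda)\vf_\lambda$, and $\Psi_\lambda(e^y)/\vf_\lambda(e^y)\to\gamma(\lambda)$ as $y\to+\infty$.
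\end{corollary}
{\bf Proof}. For the bound, drop the second term in the exponent of \rf{Psi} and average over conjugation by $C$. For $l=e^y$ and $y\to+\infty$ that term tends to zero, and $b(ge^y)e^{-y}\to a(g)$ for $g\in N^-MAN$. Fatou's lemma and \rf{avg} give
$$\liminf e^{-(\lambda-\rho_L,y)}\Psi_\lambda(e^y)\ge c_L(\lambda)\gamma(\lambda),$$
which matches the upper bound. \qed

\section{The Jacquet integral}
\begin{theorem}\label{t4}
Put $S_\lambda(l)=l^{-\rho_U}\int_\Omega v^\sigma_{\lambda^*}(l^{-1}u)e^{-\chi(l^{-1}ul)}du$. For $\Re\lambda-\rho\in\af^+$,
$$J_\lambda/c_U(\lambda)=S_\lambda/\gamma(\lambda).$$
\end{theorem}
By \rf{gamma}, \rf{GK} and the duplication formula, this is \rf{Shim}. The proof uses two lemmas. Note that $\Ad\ve$ acts by $i^j$ on the $2j$-eigenspace of $\operatorname{ad}h$. So $\sigma$ preserves $G$, exchanges $U$ with $U^-$, equals $\theta$ on $L$, and sends $e$ to $f$.

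\begin{lemma}\label{l3}
The set $\Omega$ is open and normalized by $C$. If $u\in\partial\Omega$, then $u\sigma(u)^{-1}\notin P^-P$. If $u\in U_*$, then eventually $e^yue^{-y}\in\Omega$ as $y\to+\infty$.
\end{lemma}
{\bf Proof}. The map $\zeta$ sends $U^{\rm gen}$ continuously to itself. A computation in $\mathrm{SL}(2)$ gives $\zeta(\exp te)=\exp(e/t)$, so $\zeta(U_*)\subset U_*$. Also $\zeta(lul^{-1})=\theta(l)\zeta(u)\theta(l)^{-1}$ for $l\in L$. This gives the first claim. It gives the last one as well, since $u\,e^{-2y}\zeta(u)^{-1}e^{2y}\to u$.

Let $u=\lim u_n$ with $u_n\in\Omega$, and write $u_n=p_n\zeta(u_n)$. Both factors lie in $U_*$, and the sum of their values of $\chi$ is bounded. By Lemma \ref{l1} we may assume that they converge to $p,\zeta\in\overline{U_*}$. Then $\w^{-1}\sigma(u)\in P^-\zeta$, so $u\sigma(u)^{-1}\in pP^-\w^{-1}$. If $u\sigma(u)^{-1}\in P^-P$, it follows that $p\in U^{\rm gen}$, hence $p\in U_*$. By (P3), $u=p\zeta\in U_*$. Thus $\zeta=\zeta(u)$ and $u\in\Omega$. \qed

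\begin{lemma}\label{l4}
Let $\lambda^*-\rho=2\sum s_i\varpi_i$ with all $s_i>2$. Then $J_\lambda$ and $S_\lambda$ are $C$-bi-invariant solutions of
$$(\Delta_Y-V')F=E_\lambda F,\qquad V'(l)=2\sum_j\big(f_\chi,\Ad(l^{-1})X_j\big)^2,$$
where the $X_j$ are root vectors forming an orthonormal basis of $\uf$ for $-(\cdot,\theta\,\cdot)$.
\end{lemma}
{\bf Proof}. Bi-invariance follows from the $C$-invariance of $\chi$ and $\Omega$. After conjugating the variable,
\begin{equation}\label{JS}
J_\lambda(l)=l^{\rho_U}\!\!\int_Uv^\theta_{-\lambda}(ul^{-1})e^{i\chi(u)}du,\qquad
S_\lambda(l)=l^{\rho_U}\!\!\int_{l^{-1}\Omega l}\!\!v^\sigma_{\lambda^*}(ul^{-1})e^{-\chi(u)}du .
\end{equation}
On the group $UL^\circ$ the Laplacian of $G/K$ is the left-invariant operator
$$\mathcal D_\theta=\mathrm{Cas}_\lf-2\rho_U+2\sum X_j^2 .$$
The function $a(g\theta(g)^{-1})^{(\mu-\rho)/2}$ is its eigenfunction with eigenvalue $(\mu,\mu)-(\rho,\rho)$. By \rf{minors} this is an identity of rational functions after division by the function itself. So we may substitute $\ve g\ve^{-1}$ for $g$.

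This substitution turns $D_i(g\theta(g)^{-1})$ into $D_i(g\sigma(g)^{-1})$. It turns $\mathcal D_\theta$ into an operator $\mathcal D_\sigma$, in which $X_j^2$ acquires the sign $(-1)^{n}$ if $[h,X_j]=2nX_j$. Therefore $\prod|D_i(kg\,\sigma(kg)^{-1})|^{s_i}$ is an eigenfunction of $\mathcal D_\sigma$ wherever it is nonzero. At its zeros it vanishes with two derivatives.

By Lemma \ref{l3} the boundary of $L^\circ\Omega$ consists of such zeros. Hence $v^\sigma_{\lambda^*}$, extended by zero outside $L^\circ\Omega$, is a $C^2$ eigenfunction of $\mathcal D_\sigma$ on $UL^\circ$.

Now integrate the two eigenvalue equations by parts in \rf{JS}. For $J_\lambda$ this is allowed because the derivatives of $v^\theta_{-\lambda}$ are $O(v^\theta_{-\lambda})$. For $S_\lambda$ the derivatives grow polynomially and are supported in $\overline{U_*}$, so Lemma \ref{l1} applies. Only the $X_j$ with $[h,X_j]=2X_j$ contribute. They give $-V'$ in both cases: the sign comes from $i^2$ in the first and from $\mathcal D_\sigma$ in the second. The factor $l^{\rho_U}$ removes the term $2\rho_U$ and changes the eigenvalue to $E_\lambda$. \qed

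{\bf Proof} of Theorem \ref{t4}. Both integrals are holomorphic in the stated domain, by \rf{GK}, \rf{minors} and Lemma \ref{l1}. So we may take $\lambda$ real and as in Lemma \ref{l4}.

In $J_\lambda$ write $kl^{-1}\in s_kC$ with $s_k\in(N^-\cap L)A$. Then
$$J_\lambda(l)=\int_Cb(kl^{-1})^{-\lambda-\rho_L}\Big(\int_Ub(u)^{-\lambda-\rho}e^{i\chi(s_kus_k^{-1})}du\Big)dk .$$
The inner integral is bounded by $c_U(\lambda)$. The character in it has the same norm as $\chi\circ\Ad(l^{-1})$, which tends to zero for $l=e^y$, $y\to+\infty$. Hence $|J_\lambda|\le c_U(\lambda)\vf_\lambda$ and $J_\lambda/\vf_\lambda\to c_U(\lambda)$.

In $S_\lambda(e^y)$ the integrand contains the minors $D_i(ku\,e^{-2y}\sigma(ku)^{-1})$. Let $y^+$ be the dominant conjugate of $y$. Estimating $e^{-2y}$ by its operator norms, we get
$$S_\lambda(e^y)\le\const\cdot e^{(\rho_U,y)+(\lambda-\rho,y^+)}=\const\cdot e^{q(y)-(\rho_L,y)},$$
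where $q(y)=(\lambda,y^+)-(\rho,y^+-y)$. Off the ray through $\lambda$ we have $q(y)<|\lambda||y|$.

As $y\to+\infty$, the operator $e^{-2y}$ divided by its norm tends to the projector onto the line of $\dot w_0\xi_i$. So the absolute value of the normalized minor tends to $|D_i(ku\dot w_0)|^2$. By Lemma \ref{l3} the domains $e^{-y}\Omega e^y$ eventually contain each point of $U_*$. Dominated convergence and \rf{I} give
$$e^{-(\lambda-\rho_L,y)}S_\lambda(e^y)\to I(\lambda^*)=c(\lambda^*)=c(\lambda),$$
that is, $S_\lambda/\vf_\lambda\to\gamma(\lambda)$.

Apply Lemma \ref{max}, with $\max(q,\lambda)$ in (ii), to both signs of the real and imaginary parts of $J_\lambda/c_U(\lambda)-S_\lambda/\gamma(\lambda)$. This difference is therefore zero. \qed

\section{Plancherel formula}
Let $\Phi_\lambda=\sum_\nu b_\nu(\lambda)e^{\lambda-\nu}$, with $b_0=1$, be the series solution of $\HH\Phi=-(\lambda,\lambda)\Phi$. Here $\nu$ runs over sums of positive roots.
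\begin{theorem}\label{t5}
For generic $\lambda$ we have on $\af_L^+$
\begin{equation}\label{exp}
\psi_\lambda=\sum_{w\in W}c(w\lambda)\Phi_{w\lambda}.
\end{equation}
In particular the entire function $\lambda\mapsto\Psi_\lambda$ is $W$-invariant. The map \rf{Pl} is a unitary isomorphism.
\end{theorem}

\subsection{A limit of Heckman--Opdam functions}
We use the degeneration of \cite{Sn,OS}. Let $R$ be the root system with positive roots $\beta\in\Sigma_\Theta$ and $2\alpha$, $\alpha\in\Sigma^+\setminus\Sigma_\Theta$. Give them the multiplicities $g_\beta=\kappa$ and $g_{2\alpha}=m_\alpha/2$. Put $y'=y+h\log\kappa$ and
$$\HH_\kappa=-\Delta+\sum_{\beta\in R^+}\frac{g_\beta(g_\beta-1)(\beta,\beta)}{4\sinh^2(\beta(y')/2)},\qquad y'\in\af^+ .$$
As $\kappa\to\infty$, the coefficients of $\HH_\kappa$ tend to those of $\HH$, by (P1). Let $\Phi^\kappa_\lambda=e^{(\lambda,y)}+\cdots$ be its series solution, and put
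$$\psi^\kappa_\lambda=\sum_wc_\kappa(w\lambda)\Phi^\kappa_{w\lambda},\qquad c_\kappa(\lambda)=c(\lambda)\prod_{\beta\in\Sigma_\Theta}\frac{\Gamma(\kappa)\,\kappa^{\lambda_\beta}}{\Gamma(\kappa+\lambda_\beta)} .$$
Each simple reflection $s_\alpha$ permutes $\Sigma_\Theta\setminus\{\alpha\}$, so $h=\sum_{\beta\in\Sigma_\Theta}\beta^\vee$. Thus, up to a constant, $c_\kappa$ is $\kappa^{(\lambda,h)}$ times the Heckman--Opdam $c$-function. We use the following results \cite{HS,Op,Sc}.
\begin{itemize}
\item[(H1)] $\psi^\kappa_\lambda(y)=\const\cdot F_\lambda(y')\prod_{\beta\in R^+}(2\sinh\frac{\beta(y')}{2})^{g_\beta}$, where the hypergeometric function $F_\lambda$ is entire in $\lambda$, and smooth and $W$-invariant on $\af$.
\item[(H2)] For real dominant $\lambda$ and $y'$, $|F_\lambda(y')|\le\const\,(1+|y'|)^ne^{(\lambda-\rho_\kappa,y')}$, where $\rho_\kappa=\frac12\sum_{\beta\in R^+}g_\beta\beta$.
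\item[(H3)] For smooth $F$ with compact support in $\{y'\in\af^+\}$,
$$\int|F|^2dy=(2\pi)^{-r}\int_{\af^+}\Big|\int F\,\psi^\kappa_{-i\lambda}\,dy\Big|^2|c_\kappa(i\lambda)|^{-2}d\lambda .$$
\end{itemize}

\begin{proposition}\label{p2}
As $\kappa\to\infty$, $\psi^\kappa_\lambda(y)\to\psi_\lambda(y)$ locally uniformly in $y\in\af_L^+$ and complex $\lambda$. Moreover \rf{exp} holds.
\end{proposition}
{\bf Proof}. Expand the potential of $\HH_\kappa$ as $\sum_{\nu\neq0}a_\nu^\kappa e^{-\nu}$. The coefficients of $\Phi^\kappa_\lambda$ obey
\begin{equation}\label{rec}
\big((\nu,\nu)-2(\lambda,\nu)\big)b^\kappa_\nu=\sum_{\nu'\ne0}a^\kappa_{\nu'}b^\kappa_{\nu-\nu'} .
\end{equation}
For $y_0\in\af_L^+$ the sum $\sum|a^\kappa_\nu|e^{-(\nu,y_0)}$ stays bounded as $\kappa\to\infty$. For all but finitely many $\nu$ the factor on the left of \rf{rec} exceeds this bound in absolute value. By induction $|b_\nu^\kappa|\le\const\cdot e^{(\nu,y_0)}$, uniformly in large $\kappa$, and locally uniformly in $\lambda$ off a locally finite family of hyperplanes.

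Since $c_\kappa\to c$, the function $\psi^\kappa_\lambda$ tends to the right side $\psi^\infty_\lambda$ of \rf{exp}, locally uniformly off such a family. The $\psi^\kappa_\lambda$ are entire in $\lambda$. By Cauchy's formula the convergence holds for all $\lambda$, and the limit is entire.

It remains to prove $\psi^\infty_\lambda=\psi_\lambda$ for generic real $\lambda\in\af^+$. By (H1), $\Psi^\kappa=\delta^{-1/2}\psi^\kappa_\lambda$ is a smooth $C$-invariant function on the open part of $Y$ where $\beta(y')>0$ for all roots $\beta$ of $\uf$. It vanishes on the boundary, and we extend it by zero. On this open set
$$(\Delta_Y-V_\kappa)\Psi^\kappa=E_\lambda\Psi^\kappa,$$
where $V_\kappa$ is the part of the potential coming from the roots of $\uf$.

For large $\kappa$ we have $V_\kappa\ge0$. Indeed, the negative terms have fixed coefficients, and on $\af^+$ every root of $\uf$ is at least some $\beta\in\Theta$, whose term has coefficient of order $\kappa^2$.

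The series shows that $\Psi^\kappa/\vf_\lambda\to\gamma_\kappa:=c_\kappa(\lambda)/c_L(\lambda)$ as $y\to+\infty$. By (H2), Lemma \ref{max} applies with $q=\lambda$ to $-\Psi^\kappa$ and to $\Psi^\kappa-\gamma_\kappa\vf_\lambda$. Hence $0\le\Psi^\kappa\le\gamma_\kappa\vf_\lambda$.

Let $\kappa\to\infty$. Then $V_\kappa\to V$ locally uniformly, and $\gamma_\kappa\to\gamma(\lambda)$ by Theorem \ref{t3}. So $\Psi^\infty=\delta^{-1/2}\psi_\lambda^\infty$ is a weak, hence smooth, solution of $(\Delta_Y-V)\Psi^\infty=E_\lambda\Psi^\infty$ on all of $Y$. It lies between $0$ and $\gamma(\lambda)\vf_\lambda$, and its series gives $\Psi^\infty/\vf_\lambda\to\gamma(\lambda)$. Corollary \ref{asym} and Lemma \ref{max} now give $\Psi^\infty=\Psi_\lambda$. \qed

\subsection{Completeness and orthogonality}
{\bf Proof} of Theorem \ref{t5}. Only unitarity remains. Let $F\in C_c^\infty(\af_L^+)$. For large $\kappa$, (H3) applies to $F$, and by Proposition \ref{p2} its integrand converges locally uniformly in $\lambda$. Applying (H3) to $\HH_\kappa F$, we see that the part of the integral over $|\lambda|>\Lambda$ is at most $\Lambda^{-4}\|\HH_\kappa F\|^2$. This is small uniformly in $\kappa$. So we can pass to the limit, and \rf{Pl} is an isometry.

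Multiplication by $\delta^{1/2}$ identifies $L^2(Y)^C$ with $L^2(\af_L^+)$ up to a constant. The operator $-\Delta_Y+V-(\rho_L,\rho_L)$ is essentially self-adjoint on $C_c^\infty(Y)^C$, because $Y$ is complete and $V\ge0$. The isometry intertwines it with multiplication by $|\lambda|^2$. Hence the orthogonal complement of the range is stable under bounded functions of $|\lambda|$. It is therefore enough to show that an element $\phi$ of this complement with bounded support is zero.

Extend $\phi$ to a $W$-invariant function and put $\phi_1(\lambda)=\phi(\lambda)/c(-i\lambda)\in L^2(\af)$. By \rf{exp}, orthogonality to the range means that
$$\int_\af\phi_1(\lambda)\Phi_{i\lambda}(y)\,d\lambda=0,\qquad y\in\af_L^+ .$$
For imaginary parameters the factor in \rf{rec} has real part $(\nu,\nu)$. So, along any ray with direction in $\af^+$, the difference $\Phi_{i\lambda}(y)-e^{i(\lambda,y)}$ decays exponentially, uniformly in $\lambda$. Thus the Fourier transform of $\phi_1$ decays exponentially along the ray.

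On the line containing the ray this transform is a bounded entire function of exponential type. For a nonzero function $k(t)$ of this kind, $\int\log|k(t)|(1+t^2)^{-1}dt$ is finite, which excludes exponential decay. Hence the transform vanishes on all such lines, and $\phi=0$. \qed

\section*{Appendix}
\appendix
\section{Proof of Lemma \ref{l2}}
For nonzero $X\in\g_\alpha$, a computation in $\mathrm{SL}(2)$ gives
\begin{equation}\label{sl2}
\exp X=\exp(X')\,|X|^{\alpha^\vee}k_X\,\exp(X'),\qquad X'=-\theta X/|X|^2,
\end{equation}
where $k_X\in K$ represents $s_\alpha$. For simple $\alpha$ the group $N^-$ is the semidirect product of $\exp\g_{-\alpha}$ and a subgroup normalized by $k_X$.

Substitute \rf{sl2} in \rf{Lus} and move the factors from $N^-$ to the right, one step at a time. With $a_j=\prod_{i\le j}|X_i|^{\beta_i^\vee}$ we obtain
$$n\dot w_0\in n^-Ma_dN,\qquad n^-=\exp Z_1\cdots\exp Z_d,$$
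$$Z_j=\Ad(a_{j-1}k_{X_1}\cdots k_{X_{j-1}})(X_j'+X_j'')\in\g_{-\beta_j}.$$
Here $X_j''\in\g_{-\alpha_j}$ depends only on $X_1,\dots,X_{j-1}$.

When these variables are fixed, $X_j\mapsto Z_j$ is a bijection onto the complement of a point. The map $n\mapsto n^-$ is a diffeomorphism between open subsets of full measure in $N$ and $N^-$. This proves injectivity and full measure.

Write $m_j=m_{\beta_j}$. Up to constants,
$$a_d^{-2\rho}dn=dn^-=\prod_jdZ_j=\prod_ja_{j-1}^{-m_j\beta_j}|X_j|^{-2m_j}dX_j .$$
For $w_j=s_{\alpha_1}\cdots s_{\alpha_j}$ we have $\sum_{i>j}m_i\beta_i=\rho+w_j\rho$ and $(w_j\rho,\beta_j^\vee)=-m_j$. So the exponent of $|X_j|$ in $dn$ is
$$2(\rho,\beta_j^\vee)-2m_j-(\rho+w_j\rho,\beta_j^\vee)=(\rho,\beta_j^\vee)-m_j .$$
Multiplication by $a_d^{\lambda-\rho}$ gives the formula. \qed

\section{$\mathrm{SL}(3)$ example}
Let $\Theta=\Pi$. Write $a=u_{12}$, $b=u_{23}$, $c=u_{13}$ and $c'=ab-c$. The cone $U_*$ is given by $a,b,c,c'>0$, and $\zeta(a,b,c)=(b/c',\,a/c,\,1/c')$. The domain $\Omega$ is
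$$a,b>1,\qquad a^{-2}+b^{-2}<1,\qquad c>\sqrt{a^2-1},\qquad c'>\sqrt{b^2-1}.$$
Put $q_j=l^{-\alpha_j}$ and $\lambda_j=\lambda_{\alpha_j}$ for the two simple roots, and $\lambda_3=\lambda_1+\lambda_2$. For $\Re\lambda_j>1$, Theorem \ref{t4} reads
\begin{align*}
&\int_{\R^3}\frac{e^{i(q_1a+q_2b)}\,da\,db\,dc}{(1+a^2+c^2)^{\frac{\lambda_1+1}{2}}(1+b^2+c'^2)^{\frac{\lambda_2+1}{2}}}
=\frac{\const\cdot(q_1q_2/4)^{\lambda_3}}{\prod_{j=1}^3\Gamma\big(\frac{\lambda_j+1}{2}\big)^2}\\
&\qquad\times\int_\Omega(1-a^2+c^2)^{\frac{\lambda_2-1}{2}}(1-b^2+c'^2)^{\frac{\lambda_1-1}{2}}e^{-q_1a-q_2b}\,da\,db\,dc .
\end{align*}
The infimum of $q_1a+q_2b$ on $\Omega$ is $(q_1^{2/3}+q_2^{2/3})^{3/2}$. This is the exponent in the asymptotics of Bump and Huntley \cite{BH}.

\end{document}
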